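# The non-Hermitian skin effect in two-dimensional lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvectors of non-Hermitian periodic operators on large planar domains. Consider a one-band analytic symbol whose range has positive area, and a convex domain with two parallel sides in any rational direction outside a finite list. We prove that every eigenvector is exponentially small in the bulk, unless its eigenvalue lies near a fixed compact set of zero area. This is an energy-resolved form of the universal skin effect predicted by Zhang, Yang and Fang, and it requires no non-reciprocity. For their reciprocal model on a diamond, all but a vanishing fraction of the eigenvectors condense at the boundary. The underlying criterion allows several bands and long-range coupling. For planar arrays of spherical subwavelength resonators with a weak imaginary gauge potential, we deduce that a positive fraction of the eigenvectors of the full gauge capacitance matrix condense. A separate argument gives the skin effect in every dimension and every domain for most values of an imaginary gauge field.

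## 1. Introduction

In a non-Hermitian periodic medium with open boundaries, the eigenmodes may leave the bulk and pile up at the boundary. This is the non-Hermitian skin effect. It is well understood for chains with short-range coupling, where an eigenvector is a finite sum of exponentials [2, 8, 10].

Ammari, Barandun, Cao, Davies, Hiltunen and Liu [1] considered subwavelength resonators in three-dimensional space with an imaginary gauge potential. They reduced the resonance problem to a dense *gauge capacitance matrix* and constructed exponentially decaying pseudo-eigenvectors for chains; see [7] for later work in this direction. They also observed condensation numerically in planar arrays. Pseudo-eigenvectors do not control eigenvectors, however, and planar arrays lie outside their analysis.

For planar lattices, the central prediction is due to Zhang, Yang and Fang [16]: the skin effect occurs in a generic geometry exactly when the Bloch spectrum has positive area. Their argument relates this area to the winding numbers of one-dimensional slices of the symbol. Zhang, Yang and Sun [17] proposed a criterion based on projecting the Fermi points onto the edges, and our hypothesis is closely related to it. Limiting spectra are discussed in [14] and singular values in [12], while [15] argues that planar skin modes typically decay algebraically. We know of no proof of the area prediction that estimates the eigenvectors of a finite planar sample. The difficulty is that an eigenvalue usually belongs to the Bloch spectrum. The bulk operator is then not invertible, and extended waves at that energy exist.

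In this paper, we show that an eigenvector cannot use these waves. Theorem 5.1 gives a criterion, involving only the symbol and the directions of the sides, under which every eigenvector at a given energy condenses at the boundary. For short-range coupling, the bulk mass is exponentially small in the size of the sample, so a power law cannot persist to macroscopic distances at such energies. Theorem 5.2 shows that positive spectral area implies the criterion outside a set of energies of zero area. Exceptional energies do occur, so counting skin modes needs further information. We carry out the count for the reciprocal model of [16] (Theorem 5.4) and, with the full long-range coupling, for the resonator arrays of [1] (Theorem 6.5).

The mechanism is as follows. At a regular Fermi point, the envelope of the Bloch wave satisfies a Cauchy–Riemann equation to leading order. An index count shows that one of two parallel sides forces this envelope to vanish, and unique continuation then removes it from the whole sample. Different Fermi points are in general removed by different sides, so we separate them with Gaussian filters. The tools are classical: Wiener–Hopf theory [6], Gaussian localisation as in analytic microlocal analysis [13], and Hopf's barrier [9].

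The paper is organised as follows. Section 2 introduces the setting, and Section 3 the filters. Section 4 proves that a wave blocked by one side is absent from the bulk. Section 5 contains the main theorems. Section 6 treats resonator arrays, and Section 7 generic gauge fields in any dimension. Appendix A counts eigenvalues.

## 2. Problem setting

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with normalised measure. For a symbol $m$, put
$$\check m(z)=\int m(k)e^{ik\cdot z}\,dk,\qquad L(m)\psi=\check m*\psi,\qquad T_\Lambda(m)=1_\Lambda L(m)1_\Lambda ,$$
where $\Lambda\subset\mathbb Z^d$. Thus $L(m)$ multiplies $\hat\psi(k)=\sum_x\psi(x)e^{-ik\cdot x}$ by $m$. For $m$ analytic in a wide enough strip,
$$e^{\theta\cdot x}L(m)e^{-\theta\cdot x}=L(m(\cdot+i\theta)).\tag{2.1}$$

Let $\Omega\subset\mathbb R^2$ be bounded, open and convex. Fix $o\in\mathbb R^2$ and set $\Lambda_N=\mathbb Z^2\cap(N\Omega+o)$. A *side* is a segment of $\partial\Omega$ of positive length and rational slope. Its *normal* $n$ is the primitive integer vector pointing into $\Omega$. For $K\subset\Omega$, we write $NK$ for $\mathbb Z^2\cap NK$. "Exponentially small" means $O(e^{-cN})$ for some $c>0$.

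We are interested in $T_{\Lambda_N}(h)-\lambda$ for a matrix-valued symbol $h$. To include resonators, we allow a more general family $p(k,\lambda)$ of bounded operators on a Hilbert space $\mathfrak H$. We assume that, for a finite set $Z\subset\mathbb T^2$ and a given $\lambda_0\in\mathbb C$:

- $p$ is holomorphic near $(\mathbb T^2\setminus Z)\times\{\lambda_0\}$;
- $\int\|p(k,\lambda)\|\,dk$ is bounded for $\lambda$ near $\lambda_0$.

The set $Z$ accounts for long-range coupling.

**Definition 2.1.** A *Fermi point* is a point $k_F\in\mathbb T^2\setminus Z$ at which $p(k_F,\lambda_0)$ is not invertible. It is *regular* if, near $(k_F,\lambda_0)$, there are holomorphic functions $q$ (operator-valued) and $f$ (scalar) such that
$$qp=fI,\qquad f(k_F,\lambda_0)=0,$$
and $\xi\mapsto\nabla_kf(k_F,\lambda_0)\cdot\xi$ is a bijection from $\mathbb R^2$ to $\mathbb C$.

For matrices one can take $f=\det p$ and let $q$ be the adjugate.

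**Definition 2.2.** A side with normal $n$ *blocks* $k_F$ if the circle $k_F+\mathbb Rn$ avoids $Z$ and, for all small $\sigma>0$, the Toeplitz operator on $\ell^2(\mathbb N_0;\mathfrak H)$ with symbol
$$t\mapsto p(k_F+(t-i\sigma)n,\lambda_0)$$
is bounded below.

By (2.1), blocking excludes half-plane solutions that have the tangential momentum of $k_F$ and are bounded or slowly growing. For one band there is a simple sufficient condition.

**Lemma 2.3.** *Let $p$ be scalar and let $k_F$ be a regular Fermi point. Suppose that the circle $k_F+\mathbb Rn$ avoids $Z$ and contains no other Fermi point. If $\Omega$ has sides with normals $n$ and $-n$, then one of them blocks $k_F$.*

*Proof.* We use the following classical fact [6]. With our Fourier convention, a scalar Toeplitz operator with continuous non-vanishing symbol is bounded below if and only if the winding number of the symbol is at most zero.

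Put $a(t)=p(k_F+tn,\lambda_0)$. For small $\sigma$, it has exactly one zero modulo $2\pi$ in $|\operatorname{Im}t|\le\sigma$, and this zero is simple by regularity. The symbols of the two sides have winding numbers $\operatorname{wind}a(\cdot-i\sigma)$ and $-\operatorname{wind}a(\cdot+i\sigma)$. By the argument principle their sum is $1$. Hence one of them is at most zero. ∎

## 3. Gaussian filters and kernel estimates

In this section $d\le2$. For a function $m(\xi,s)$ of $\xi\in\mathbb T^d$ and $s\in\mathbb R^d$, write $\bar\partial m=(\nabla_\xi+i\nabla_s)m$.

**Lemma 3.1.** *If $m$ is $C^1$ for $|s|\le s_0\le1$ and $\|\bar\partial m\|\le\delta$, then*
$$\Big\|\int m(\xi,0)e^{i\xi\cdot z}d\xi-e^{-s\cdot z}\int m(\xi,s)e^{i\xi\cdot z}d\xi\Big\|\le\delta\max(1,e^{-s\cdot z}).$$

*Proof.* After an integration by parts, the $t$-derivative of $e^{-ts\cdot z}\int m(\xi,ts)e^{i\xi\cdot z}d\xi$ equals $-ie^{-ts\cdot z}\int s\cdot\bar\partial m(\xi,ts)\,e^{i\xi\cdot z}d\xi$. Integrate over $0\le t\le1$. ∎

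We call a sequence of symbols $m_N$ *short* if it has smooth extensions $m_N(\xi,s)$, $|s|\le s_0$, such that
$$\|m_N(\xi,s)\|\le CN^Ce^{AN|s|^2},\qquad\|\bar\partial m_N\|\le Ce^{-cN},\qquad\|\partial_\xi^\alpha m_N(\xi,0)\|\le CN^C\quad(|\alpha|\le4).$$

The basic example is $\chi(\xi)F_N(\xi+is)$, where $F_N$ is holomorphic near $\operatorname{supp}\chi$ with
$$\|F_N(\xi+is)\|\le CN^Ce^{N(A|s|^2-c|\xi-\xi_N|^2)},\tag{3.1}$$
and the smooth cutoff $\chi$ equals $1$ on a ball of fixed radius about $\xi_N$. Indeed, $F_N$ is exponentially small on $\operatorname{supp}\nabla\chi$ if $s_0$ is small. The derivative bounds follow from Cauchy's estimates on polydiscs of radius $N^{-1/2}$.

**Lemma 3.2.** *If $m_N$ is short and $\eta>0$, then $\sum_z\|\check m_N(z)\|$ is polynomially bounded and $\sum_{|z|\ge\eta N}\|\check m_N(z)\|$ is exponentially small. The bounds depend only on $\eta$ and the constants above.*

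*Proof.* Integration by parts gives $\|\check m_N(z)\|\le CN^C(1+|z|)^{-4}$. For $|z|\ge\eta N$, Lemma 3.1 with $s=\min(s_0,\eta/2A)\,z/|z|$ shows that $\check m_N(z)$ is exponentially small. The geometric mean of these two bounds, with weights $3/4$ and $1/4$, is summable. ∎

Consequently, let $g_N$ be polynomially bounded in $\ell^\infty$ and exponentially small within distance $\eta N$ of a point $x$. Then $L(m_N)g_N(x)$ is exponentially small.

Now fix a regular Fermi point $k_F$ and a sequence $\lambda_N\to\lambda_0$. We evaluate $p,q,f$ at $\lambda_N$ and suppress this dependence. For large $N$ and small $\theta\in\mathbb R^2$, the implicit function theorem gives a unique zero $\zeta_\theta=\xi_\theta+i\theta$ of $f$ with $\xi_\theta$ real and near $k_F$. Define
$$a_\theta=\nabla f(\zeta_\theta),\qquad\ell_\theta(k)=\overline{a_\theta}\cdot(k-\zeta_\theta),\qquad w_\theta=f\ell_\theta,\qquad\Sigma_\theta=2\operatorname{Re}(a_\theta\overline{a_\theta}^{\,\top}).$$
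By regularity, $\Sigma_\theta$ is positive definite. Moreover, $w_\theta(\zeta_\theta+v)=\frac12v\cdot\Sigma_\theta v+O(|v|^3)$ for $v\in\mathbb C^2$. Hence, on a fixed complex neighbourhood of $k_F$,
$$\operatorname{Re}w_\theta(\xi+is)\ge c_1|\xi-\xi_\theta|^2-A|s-\theta|^2.\tag{3.2}$$
The reason for this choice of $w_\theta$ is the exact factorisation
$$1-e^{-Nw_\theta}=\Big(\ell_\theta\,q\int_0^Ne^{-tw_\theta}dt\Big)\,p.\tag{3.3}$$

The *filter* at $k_F$ is $G=\chi e^{-Nw_0}$. Here $0\le\chi\le1$ is smooth, equals $1$ near $k_F$, and has sufficiently small support, independent of $N$.

## 4. Decay of blocked waves

Throughout this section, $N$ runs through an infinite set of integers and $k_F$ is a regular Fermi point blocked by some side. We consider $\psi_N$ supported in $\Lambda_N$, with
$$\|\psi_N\|_2\le1,\qquad g_N:=L(p)\psi_N=0\ \text{ on }\Lambda_N.$$
Put $u_N=L(G)\psi_N$. Since $\|\hat\psi_N\|_\infty\le CN$ and $p$ is integrable,
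$$\|g_N\|_\infty\le CN,\qquad\|u_N\|_\infty\le1.$$

### 4.1. Decay near a blocking side

**Lemma 4.1.** *There is a non-empty open set $U\subset\Omega$ such that $u_N$ is exponentially small on $NU$.*

*Proof.* After a change of basis of $\mathbb Z^2$ and an integer translation, the blocking side has normal $e_1$ and, for some $r_0>0$,
$$\{0\le x_1\le r_0N,\ |x_2|\le r_0N\}\subset\Lambda_N\subset\{x_1\ge0\}.$$
Fix a small $\sigma$ as in Definition 2.2, and define elements of $\ell^2(\mathbb N_0;\mathfrak H)$ by
$$\Psi(x_2)=\big(e^{-\sigma x_1}\psi_N(x_1,x_2)\big)_{x_1\ge0},\qquad\mathbf g(x_2)=\big(e^{-\sigma x_1}g_N(x_1,x_2)\big)_{x_1\ge0}.$$
Then $\|\mathbf g(x_2)\|\le CN$ for all $x_2$, and $\|\mathbf g(x_2)\|\le CNe^{-\sigma r_0N}$ for $|x_2|\le r_0N$.

Let $T(\tau)$ be the Toeplitz operator with symbol $p(\cdot-i\sigma,\tau)$. For $\tau$ near the second coordinate $\tau_F$ of $k_F$, (2.1) gives $\hat{\mathbf g}(\tau)=T(\tau)\hat\Psi(\tau)$. By the blocking hypothesis, $T$ has a left inverse $R_0$ at $(\tau_F,\lambda_0)$. Hence $R(\tau)=(R_0T(\tau))^{-1}R_0$ is a bounded holomorphic left inverse on a fixed complex neighbourhood of $\tau_F$, for all large $N$.

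Let $\tau_N$ be the second coordinate of $\xi_0$, and put
$$\Gamma(\tau)=\chi_2(\tau)e^{-c_1N(\tau-\tau_N)^2/2},$$
where $\chi_2$ is supported in that neighbourhood and equals $1$ near $\tau_F$. Then $L(\Gamma)\Psi=L(\Gamma R)\mathbf g$, and $\Gamma R$ is short. Regarding $\Gamma$ as a function of $k_2$, we obtain
$$\|L(\Gamma)\psi_N(x)\|\le Ce^{\sigma x_1-cN}\qquad(x_1\ge0,\ |x_2|\le r_0N/2).$$
This is exponentially small on a rectangle of size proportional to $N$ inside $\Lambda_N$.

Choose $\chi$ so that $\chi_2(k_2)=1$ on its support. Then $G=G'\Gamma$ with $G'=\chi e^{-Nw_0+c_1N(k_2-\tau_N)^2/2}$, which is short by (3.2). Therefore $u_N=L(G')L(\Gamma)\psi_N$ is exponentially small on a smaller rectangle. ∎

### 4.2. Propagation into the bulk

We first prove a mean value property that tolerates exponential weights. Let $\chi_1$ be a smooth cutoff that equals $1$ on $\operatorname{supp}\chi$ and is supported where (3.2) holds. Let $\kappa_\theta$ be the kernel of the symbol $\chi_1e^{-Nw_\theta}$.

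**Lemma 4.2.** *Let $K\subset\Omega$ be compact and $0<\eta\le1$. There are $\theta_0,c,C>0$ such that the following hold for $|\theta|\le\theta_0$ and large $N$.*

(i) *For $x\in NK$,*
$$\Big\|u_N(x)-\sum_{|z|\le\eta N}\kappa_\theta(z)u_N(x-z)\Big\|\le Ce^{-cN}.$$

(ii) *For $|z|\le\eta N$,*
$$e^{\theta\cdot z}|\kappa_\theta(z)|\le CN^{-1}e^{-c|z|^2/N}+Ce^{-cN}.$$

(iii) *If $|\theta_N|\le\theta_0$, $\theta_N\to\theta$ and $z_N/\sqrt N\to\omega$, then $Ne^{\theta_N\cdot z_N}|\kappa_{\theta_N}(z_N)|\to\mathcal G_\theta(\omega)$. Here $\mathcal G_\theta$ is the centred Gaussian density with covariance $\Sigma_\theta$, evaluated at $\lambda_0$.*

*Proof.* By (3.3), $(1-\chi_1e^{-Nw_\theta})G=mp$, where
$$m=\chi\ell_\theta q\int_0^Ne^{-Nw_0-tw_\theta}dt.$$
By (3.2), both $m$ and $\chi_1e^{-Nw_\theta}$ become short after multiplication by $e^{-2AN|\theta|^2}$, with constants independent of $\theta$. Since $g_N$ vanishes on $\Lambda_N$, Lemma 3.2 bounds the left side of (i) by $Ce^{-cN+2AN|\theta|^2}$. Take $\theta_0$ small.

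For (ii), apply Lemma 3.1 to $\chi_1(\xi)e^{-Nw_\theta(\xi+is)}$ with $s=\theta+c'z/N$, where $c'\le1/(2A)$ is small and positive. By (3.2), the main term contributes at most $CN^{-1}e^{-c'|z|^2/2N}$. The error contributes at most $Ce^{-cN+\theta_0N}$, and we may shrink $\theta_0$.

For (iii), use $s=\theta_N$ instead and substitute $\xi=\xi_{\theta_N}+v/\sqrt N$. By (3.2) and dominated convergence, the limit is $(2\pi)^{-2}\int_{\mathbb R^2}e^{-v\cdot\Sigma_\theta v/2+iv\cdot\omega}dv=\mathcal G_\theta(\omega)$. ∎

**Proposition 4.3.** *For every compact $K\subset\Omega$, the function $u_N$ is exponentially small on $NK$. Moreover, $L(\chi)\psi_N=O(N^{-M})$ on $NK$ for every $M$.*

*Proof.* Let $Y$ be the set of points of $\Omega$ that have a neighbourhood $U$ such that $u_N$ is exponentially small on $NU$. This set is open, and it is non-empty by Lemma 4.1. By compactness, the first claim amounts to $Y=\Omega$.

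Suppose that $Y\ne\Omega$. As in Hopf's proof of the strong maximum principle, there is a closed disc $B=\overline B(y_1,R)\subset\Omega$ such that $B\setminus Y$ is a single point $y_0\in\partial B$. Choose $\eta<\min(1,R/2)$ with $B'=\overline B(y_0,2\eta)\subset\Omega$, and put
$$\varphi(y)=e^{-\alpha|y-y_1|^2}-e^{-\alpha R^2}.$$
Fix $\alpha$ so large that $\operatorname{tr}(\Sigma_0\varphi'')>0$ on $B'$, with $\Sigma_0$ evaluated at $\lambda_0$. For a small fixed $\varepsilon>0$, consider
$$W_N(x)=e^{N\varepsilon\varphi(x/N)}\|u_N(x)\|,\qquad x\in NB'.$$

Let $\mathcal A$ be the annulus $\eta\le|y-y_0|\le2\eta$. The compact set $\mathcal A\cap B$ lies in $Y$, so $u_N$ is exponentially small on a rescaled neighbourhood of it. On the rest of $\mathcal A$, $\varphi$ is bounded above by a negative constant. Thus $W_N$ is exponentially small on $N\mathcal A$ if $\varepsilon$ is small.

On the other hand, $y_0\notin Y$ and $\varphi(y_0)=0$. Hence $\max W_N\ge e^{-o(N)}$ along a subsequence. The maximum is therefore attained at points $x_N$ with $|x_N/N-y_0|<\eta$, and
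$$\|u_N(x_N)\|\ge e^{-C\varepsilon N-o(N)}.$$
We may assume that $x_N/N\to y_*$. Put $\theta_N=\varepsilon\nabla\varphi(x_N/N)$ and $\theta=\lim\theta_N$.

For $|z|\le\eta N$ we have $x_N-z\in NB'$. Maximality and Taylor's formula give
$$\|u_N(x_N-z)\|\le\|u_N(x_N)\|\exp\Big(\theta_N\cdot z-\frac{\varepsilon}{2N}\,z\cdot\varphi''(\tilde y)z\Big),$$
where $\tilde y$ lies between $x_N/N$ and $(x_N-z)/N$. Insert this into Lemma 4.2(i), with $K=B'$, and divide by $\|u_N(x_N)\|$.

The constants of that lemma do not depend on $\varepsilon$. So, for small $\varepsilon$, the error tends to zero, and (ii) justifies dominated convergence in the variable $\omega=z/\sqrt N$. By (iii),
$$1\le\int_{\mathbb R^2}\mathcal G_\theta(\omega)e^{-\varepsilon\,\omega\cdot\varphi''(y_*)\omega/2}d\omega=\det\big(I+\varepsilon\Sigma_\theta\varphi''(y_*)\big)^{-1/2}.$$
Since $\theta=O(\varepsilon)$, the determinant equals $1+\varepsilon\operatorname{tr}(\Sigma_0\varphi''(y_*))+O(\varepsilon^2)$, uniformly in $y_*\in B'$. It exceeds $1$ for small $\varepsilon$, which is a contradiction.

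For the second claim, (3.3) gives $\chi-G=mp$ with $m=\chi\ell_0q\int_0^Ne^{-tw_0}dt$. Cauchy's estimates on polydiscs of radius $N^{-1/2}$ bound the derivatives of $m$ of order $j$ by $C_jN^{1+j/2}$. Hence $\sum_{|z|\ge\eta N}\|\check m(z)\|=O(N^{-M})$ for all $\eta>0$ and all $M$. The same is then true of $L(m)g_N$ on $NK$. ∎

## 5. Non-Hermitian skin effect

### 5.1. Condensation of eigenvectors

Let $h$ be a continuous matrix-valued symbol on $\mathbb T^2$ that is real-analytic outside a finite set $Z$. The case $Z=\emptyset$ corresponds to exponentially decaying coupling. We call $\lambda_0$ *good* if it is not an eigenvalue of $h(k)$ for any $k\in Z$, and every Fermi point of $h-\lambda_0$ is regular and blocked by some side. The side may depend on the Fermi point.

**Theorem 5.1.** *Let $\mathcal F$ be a compact set of good energies, and let $K\subset\Omega$ be compact. There is a sequence $\varepsilon_N\to0$ such that every eigenvector $\psi$ of $T_{\Lambda_N}(h)$ with eigenvalue in $\mathcal F$ satisfies*
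$$\|\psi\|_{\ell^2(NK)}\le\varepsilon_N\|\psi\|_{\ell^2(\Lambda_N)}.$$
*If $Z=\emptyset$, one can take $\varepsilon_N=Ce^{-cN}$.*

*Proof.* A failure of either assertion would give a sequence of unit eigenvectors $\psi_N$, with eigenvalues $\lambda_N\to\lambda_0\in\mathcal F$, whose norm on $NK$ is at least $c$, or at least $e^{-o(N)}$, respectively. We rule these out. Put $p=h-\lambda_N$ and $g_N=L(p)\psi_N$. The Fermi points of $\lambda_0$ are isolated and form a compact set, so there are finitely many. Choose filters $G_j$ at these points, whose cutoffs $\chi_j$ have disjoint supports.

Suppose that $Z=\emptyset$, and put
$$Q_N=\Big(1-\sum_jG_j\Big)p^{-1}.$$
Extend it to $\xi+is$ by evaluating the cutoffs at $\xi$ and all other factors at $\xi+is$. Near a Fermi point, (3.3) shows that this extension is holomorphic and bounded by $CNe^{AN|s|^2}$. Elsewhere $p^{-1}$ is holomorphic and bounded for small $s$. The function $\bar\partial Q_N$ is supported where some $\nabla\chi_j\ne0$, and it is exponentially small there. Thus $Q_N$ is short. In the identity
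$$\psi_N=\sum_jL(G_j)\psi_N+L(Q_N)g_N,$$
every term is exponentially small on $NK$, by Proposition 4.3 and Lemma 3.2.

For general $Z$, write
$$\psi_N=\sum_jL(\chi_j)\psi_N+L(r_N)g_N,\qquad r_N=\Big(1-\sum_j\chi_j\Big)p^{-1}.\tag{5.1}$$
The sum tends to zero in $\ell^2(NK)$ by Proposition 4.3. The symbols $r_N$ converge uniformly to a continuous symbol, which we approximate uniformly by trigonometric polynomials. Since $g_N$ is bounded in $\ell^2$ and tends to zero in $\ell^2(NK')$ for every compact $K'\subset\Omega$, the last term also tends to zero in $\ell^2(NK)$. ∎

### 5.2. Spectral area and the skin effect

**Theorem 5.2.** *Let $h$ be a scalar real-analytic symbol on $\mathbb T^2$. Assume that $h(\mathbb T^2)$ has positive area and that $\{z:\check h(z)\ne0\}$ generates $\mathbb Z^2$. For all but finitely many primitive $n\in\mathbb Z^2$, there is a compact set $\mathcal E_n\subset h(\mathbb T^2)$ of zero area with the following property.*

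*Let $\Omega$ have sides with normals $n$ and $-n$, let $K\subset\Omega$ be compact, and let $\delta>0$. There are $C,c>0$ such that every eigenpair $(\lambda,\psi)$ of $T_{\Lambda_N}(h)$ with $\operatorname{dist}(\lambda,\mathcal E_n)\ge\delta$ satisfies*
$$\|\psi\|_{\ell^2(NK)}\le Ce^{-cN}\|\psi\|_{\ell^2(\Lambda_N)}.$$

*Proof.* Let $\mathcal K$ be the set of critical values of $h:\mathbb T^2\to\mathbb R^2$. It is compact and has zero area by Sard's theorem. It is also subanalytic, so its complement has finitely many components [5]. Over each component, $h$ is a finite covering, possibly empty. Hence
$$\mathcal P=\{(k,k'):k\ne k',\ h(k)=h(k')\notin\mathcal K\}$$
is a real-analytic surface with finitely many components, and it is a finite covering of each component of $\mathbb C\setminus\mathcal K$.

The point $k'$ lies on the circle $k+\mathbb Rn$ exactly when
$$e^{in^\perp\cdot(k-k')}=1,\qquad n^\perp=(-n_2,n_1).\tag{5.2}$$
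On a component of $\mathcal P$, this analytic equation holds either identically or on a null set.

Suppose that it holds identically on one component for two non-parallel vectors $n$. Then $k-k'$ takes finitely many values there, so it is a constant $v\ne0$ in $\mathbb T^2$. Thus $h(k-v)=h(k)$ on an open set, and hence everywhere. This gives $e^{iv\cdot z}=1$ whenever $\check h(z)\ne0$, which contradicts the hypothesis. Each component therefore excludes at most one pair $\pm n$.

For any other $n$, let $\mathcal E_n$ be the union of $\mathcal K$ and the values $h(k)$ at solutions of (5.2) in $\mathcal P$. This set has zero area. It is closed because the coverings are finite. By Lemma 2.3, every $\lambda\notin\mathcal E_n$ is good, and Theorem 5.1 applies. ∎

The assumption of positive area is what makes $\mathcal E_n$ negligible. For a symbol with range of zero area, $\mathcal K$ is the whole Bloch spectrum.

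**Remark 5.3.** The exceptional set cannot be omitted. For $h=e^{ik_1}+e^{ik_2}$ on a square, the matrix is nilpotent. It has null vectors of constant modulus and alternating sign on long antidiagonals, and these do not condense.

### 5.3. The geometry-dependent skin effect

The model of [16] for the geometry-dependent skin effect is
$$h(k)=2\cos k_1+2i\cos k_2.$$
Its matrices are symmetric, so it is reciprocal. On a square parallel to the axes, products of sines form a basis of eigenvectors, and none of them condenses. Rotating the square by $45^\circ$ reverses the conclusion.

**Theorem 5.4.** *Let $\Omega=\{|y_1|+|y_2|<1\}$ and $o=(\frac12,\frac12)$. For every compact $K\subset\Omega$ and $\varepsilon>0$, there is $c>0$ with the following property for large $N$. With the exception of at most $\varepsilon N^2$ eigenvalues of $T_{\Lambda_N}(h)$, counted with algebraic multiplicity, all associated eigenvectors satisfy*
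$$\|\psi\|_{\ell^2(NK)}\le e^{-cN}\|\psi\|_2.$$

*Proof.* The range of $h$ is the square $Q=\{|\operatorname{Re}\lambda|,|\operatorname{Im}\lambda|\le2\}$. An interior point has four regular Fermi points $(\pm k_1,\pm k_2)$, with $k_1,k_2\notin\pi\mathbb Z$.

The circle through a Fermi point $k$ in direction $(1,1)$ contains another Fermi point only if $2(k_1-k_2)\in2\pi\mathbb Z$. For direction $(1,-1)$, the condition is $2(k_1+k_2)\in2\pi\mathbb Z$. Together these force $\lambda=0$. By Lemma 2.3, every $\lambda\notin\partial Q\cup\{0\}$ is good.

By Lemma A.1, a small neighbourhood of $\partial Q$ contains at most $\varepsilon N^2/2$ eigenvalues for large $N$. It remains to count the eigenvalues near $0$.

The set $\Lambda_N$ is the Aztec diamond of order $N-1$. In bipartite form, $T_{\Lambda_N}(h)$ has off-diagonal blocks $M$ and $M^\top$, where $M$ has weight $1$ on horizontal edges and $i$ on vertical edges. By Kasteleyn's theorem [11], $|\det M|$ is the number of domino tilings of the diamond, which is at least $1$. Since all eigenvalues have modulus at most $4$, at most $|\Lambda_N|\log4/\log(1/\delta)$ of them have modulus below $\delta<1$. Choose $\delta$ small and apply Theorem 5.1. ∎

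## 6. Planar arrays of subwavelength resonators

### 6.1. The gauge capacitance matrix

Let $D\subset\mathbb R^3$ be the ball of radius $r<1/2$ about the origin, and put $D_x=D+(x,0)$ for $x\in\mathbb Z^2$. We denote points of $\mathbb R^3$ by $X$. For $v\in\ell^2(\Lambda)$, let $V$ be the decaying potential that equals $v_x$ on $D_x$ for $x\in\Lambda$ and is harmonic elsewhere. Up to a positive constant factor, the gauge capacitance matrix of [1] is
$$(\mathcal C^\gamma_\Lambda v)_x=-\int_{\partial D_x}e^{\gamma(X_1-x_1)}\,\partial_\nu V.$$
Its eigenpairs give the subwavelength resonances and resonant modes to leading order [1, Section 4]. The matrix is dense and is not Toeplitz.

We use standard properties of the quasiperiodic single layer potential $S(k)$, with the sign that makes it positive; see [3]. Let $\mathfrak H=H^{-1/2}(\partial D)$ with the energy inner product, and identify $H^{1/2}(\partial D)$ with $\mathfrak H$ by duality. For $k\ne0$, the operator $S(k)$ is real-analytic in $k$, self-adjoint, and of the form identity plus compact. It satisfies
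$$c\le S(k)\le C/|k|.$$
The lower bound holds because the Dirichlet energy of a single layer potential controls its density. For the same reason, the matrices $\mathcal C_\Lambda^\gamma$ are uniformly bounded.

Put $\rho=e^{\gamma X_1}$. The infinite array has gauge capacitance operator $L(\hat{\mathcal C}_\gamma)$, where
$$\hat{\mathcal C}_\gamma(k)=\langle S(k)^{-1}\mathbf 1,\rho\rangle.$$
Let $P=\{|X_1|,|X_2|<1/2\}$. Then $\hat{\mathcal C}_0(k)$ is the least Dirichlet energy in $P$ of a $k$-quasiperiodic function equal to $1$ on $D$. Testing with $e^{i(k_1X_1+k_2X_2)-|k|(|X_3|-1)_+}$, corrected near $D$, gives $\hat{\mathcal C}_0(k)\le C|k|$. By Cauchy–Schwarz, $\hat{\mathcal C}_\gamma$ is continuous on $\mathbb T^2$, with $\hat{\mathcal C}_\gamma(0)=0$.

For $\lambda\ne0$, define
$$p=S-\lambda^{-1}\langle\cdot,\rho\rangle\mathbf 1,\qquad f=\lambda-\hat{\mathcal C}_\gamma,\qquad q=fS^{-1}+\langle S^{-1}\cdot,\rho\rangle S^{-1}\mathbf 1.\tag{6.1}$$
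Then $qp=fI$, and $p$ fits Section 2 with $Z=\{0\}$. Its Fermi points are the solutions of $\hat{\mathcal C}_\gamma(k)=\lambda$. If $\mathcal C_\Lambda^\gamma v=\lambda v$, the density $\psi=-\partial_\nu V\in\ell^2(\Lambda;\mathfrak H)$ satisfies
$$L(p)\psi=0\ \text{ on }\Lambda,\qquad v_x=\lambda^{-1}\langle\psi(x),\rho\rangle,\qquad\|\psi\|\le C\|v\|.\tag{6.2}$$

**Lemma 6.1.** *For compact $K\subset\Omega$,*
$$\big\|1_{NK}\big(\mathcal C^\gamma_{\Lambda_N}-T_{\Lambda_N}(\hat{\mathcal C}_\gamma)\big)\big\|=O(N^{-1/2}).$$
*Consequently, $\mathcal C^\gamma_{\Lambda_N}-T_{\Lambda_N}(\hat{\mathcal C}_\gamma)$ has trace norm $o(N^2)$.*

*Proof.* Take unit vectors $v\in\ell^2(\Lambda_N)$ and $w\in\ell^2(NK)$, extended by zero. Let $U$ be the difference between the potentials of $v$ in the finite array and in the infinite array. Let $W$ be harmonic off all the spheres, with values $w_xe^{\gamma(X_1-x_1)}$ on $\partial D_x$. Both functions have bounded energy, and $U=0$ on $D_x$ for $x\in\Lambda_N$. The matrix element to be estimated is $\int\nabla U\cdot\nabla\overline W$.

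Choose cutoffs $\omega_1,\omega_2$ at scale $N$, with gradients $O(1/N)$, such that:

- $\omega_1=1$ on the balls indexed by $NK$;
- $\omega_2=1$ on $\operatorname{supp}\omega_1$;
- $\omega_2=0$ on the balls not indexed by $\Lambda_N$.

Since $\omega_2U$ vanishes on every ball, we may replace $U$ by $(1-\omega_2)U$ in the integral. This function has bounded energy, by Sobolev's inequality and $\|\nabla\omega_2\|_{L^3}\le C$. Testing the equation for $W$ with $(1-\omega_1)^2\overline W$ gives
$$\|(1-\omega_1)\nabla W\|_{L^2}\le CN^{-1}\|W\|_{L^2(|X_3|\le CN)}.$$
Poincaré's inequality in each cell bounds $W$ in $H^1(|X_3|<1)$. Beyond this slab, $W$ is a Poisson integral, so its $L^2$ norm on every horizontal plane is bounded. The right side is therefore $O(N^{-1/2})$.

The remaining rows form a bounded matrix of rank $|\Lambda_N\setminus NK|$. Letting $K$ exhaust $\Omega$ gives the trace norm estimate. ∎

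**Proposition 6.2.** *Let $\gamma\in\mathbb R$, and let $\mathcal F\subset\mathbb C\setminus\{0\}$ be compact. Suppose that every Fermi point of (6.1) with $\lambda\in\mathcal F$ is regular and blocked by some side. Then, for compact $K\subset\Omega$, the unit eigenvectors of $\mathcal C^\gamma_{\Lambda_N}$ with eigenvalue in $\mathcal F$ tend uniformly to zero in $\ell^2(NK)$.*

*Proof.* Take a sequence of unit eigenvectors $v_N$ with convergent eigenvalues. By (6.2) and Proposition 4.3, $L(\chi_j)v_N\to0$ in $\ell^2(NK)$ for each Fermi point. By Lemma 6.1, the bounded sequence $L(\hat{\mathcal C}_\gamma-\lambda_N)v_N$ tends to zero in $\ell^2(NK')$ for every compact $K'\subset\Omega$. Now use (5.1) for the scalar symbol $\hat{\mathcal C}_\gamma$. ∎

### 6.2. Condensation in the upper part of the band

We verify the hypothesis of Proposition 6.2 near the top of the band. Put $k_*=(\pi,\pi)$ and $c_*=\hat{\mathcal C}_0(k_*)$.

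Splitting $\rho$ into its even and odd parts gives $\hat{\mathcal C}_\gamma=a_\gamma+i\gamma b_\gamma$. By reflection and conjugation, $a_\gamma$ and $b_\gamma$ are real and even in $k_2$. Moreover, $a_\gamma$ is even in $k_1$ and $b_\gamma$ is odd in $k_1$. Both are bounded and real-analytic in $(k,\gamma)$ for $k\ne0$, and $a_\gamma\to\hat{\mathcal C}_0$ uniformly as $\gamma\to0$.

**Lemma 6.3.** *We have $\hat{\mathcal C}_0(k)\le c_*-c\operatorname{dist}(k,k_*)^2$ and $\partial_1b_0(k_*)>0$.*

*Proof.* The minimiser $V_*$ at $k_*$ is even and antiperiodic in $X_1$ and $X_2$. Thus it vanishes on the walls of $P$ and is positive inside. In particular, it is admissible for every $k$.

Let $U_k$ be the quasiperiodic extension of a small non-negative bump centred on the wall $X_1=1/2$. By Green's formula and Hopf's lemma,
$$\int_P\nabla U_k\cdot\nabla V_*=-\beta(1+e^{-ik_1}),\qquad\beta>0.$$
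Minimising the energy of $V_*+tU_k$ over $t\in\mathbb C$ gives $\hat{\mathcal C}_0(k)\le c_*-c|1+e^{ik_1}|^2$. The same holds with $k_2$, which proves the first claim.

Let $V_k$ be the minimiser at $k$, and put $W=i\,\partial_{k_1}V_k|_{k=k_*}$. This harmonic function vanishes on $\partial D$ and on $X_2=\pm1/2$. It satisfies $W(X+e_1)+W(X)=V_*(X)$. Its even part in $X_1$ vanishes on the entire boundary of $P\setminus D$, so $W$ is odd in $X_1$. Hence
$$2\,\partial_1W|_{X_1=1/2}=\partial_1V_*|_{X_1=-1/2}>0.$$
By the maximum principle, $W>0$ in the half $X_1>0$ of $P\setminus\overline D$. Hopf's lemma now gives $\partial_1b_0(k_*)=\int_{\partial D}X_1\partial_\nu W>0$. ∎

From now on, $\Omega$ has sides with normals $\pm e_1$; a rectangle is an example. Let $\mathcal H_\gamma$ be the convex hull of $\hat{\mathcal C}_\gamma(\mathbb T^2)$.

**Lemma 6.4.** *There are $\gamma_0>0$ and $\eta\in(0,c_*)$ with the following property. If $0<|\gamma|<\gamma_0$, $\operatorname{Re}\lambda\ge c_*-\eta$ and $\lambda\notin\partial\mathcal H_\gamma$, then every Fermi point of (6.1) is regular and blocked by some side.*

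*Proof.* By Lemma 6.3, the Fermi points $k=k_*+\xi$ tend to $k_*$, and $\lambda$ tends to $c_*$, as $\gamma_0,\eta\to0$.

*Regularity.* By symmetry, the Jacobian of $(a_\gamma,b_\gamma)$ equals
$$\xi_2\big(-\partial_2^2a_0(k_*)\,\partial_1b_0(k_*)+o(1)\big).$$
Thus $k$ is regular if $\xi_2\ne0$.

If $\xi_2=0$, put $s=-\partial_1a_\gamma(k)/\partial_1b_\gamma(k)=o(1)$. The function $a_\gamma+sb_\gamma$ has a critical point at $k$. It is strictly concave on a fixed disc about $k_*$, and smaller outside that disc than at $k$. So $k$ is its global maximum. This gives $\lambda\in\partial\mathcal H_\gamma$, which is excluded.

*Choice of the side.* Fix $\sigma_0>0$ such that $S(\zeta,k_2)$ is holomorphic and invertible near the strip $|\operatorname{Im}\zeta|\le2\sigma_0$, for $k_2$ near $\pi$. We also require that the double zero at $\pi$ be the only zero of $c_*-\hat{\mathcal C}_0(\cdot,\pi)$ in this strip, modulo $2\pi$.

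By Rouché's theorem, $f(\cdot,k_2)$ has exactly two zeros in the strip, both near $\pi$. One of them is $k_1$. Since $\gamma\ne0$ and $\partial_1b_\gamma>0$ near $k_*$, this zero is simple and the other zero $\zeta'$ is not real. Reflection in $X_1$ exchanges the two sides and changes the sign of $\gamma$. We may therefore assume that $\operatorname{Im}\zeta'<0$. We claim that the side with normal $e_1$ blocks $k$.

*Blocking.* Let $T$ be the half-line Toeplitz matrix with symbol $p(\cdot,k_2)$, and let $0<\sigma<|\operatorname{Im}\zeta'|$. On $\operatorname{Im}\zeta=-\sigma$, the symbol is invertible and of the form identity plus compact. Hence $T$ is Fredholm on $e^{\sigma x}\ell^2$. If it is not bounded below there, then $T\phi=0$ for some non-zero $\phi\in e^{\sigma x}\ell^2$.

Extend $\phi$ by zero. Then $g=L(p(\cdot,k_2))\phi$ is supported on $x<0$ and is $O(e^{-2\sigma_0|x|})$. So $\hat\phi=f^{-1}q\hat g$ continues meromorphically from $\operatorname{Im}\zeta=-\sigma$ to $\operatorname{Im}\zeta=\sigma_0$, with at most a simple pole at $k_1$. Moving the contour gives
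$$\phi(x)=e^{ik_1x}e+\tilde\phi(x),\qquad e\in\ker p(k)=\mathbb C\,S(k)^{-1}\mathbf 1,\qquad\tilde\phi\in\mathcal X:=e^{-\sigma_0x}\ell^2.$$
Normalise so that $\|e\|+\|\tilde\phi\|_{\mathcal X}=1$.

Suppose that such solutions exist along a sequence $(\gamma,k,\lambda)\to(0,k_*,c_*)$. Along a subsequence $e$ converges, and then
$$T\tilde\phi(x)=\sum_{y<0}\check p(x-y)e^{ik_1y}e$$
converges in $\mathcal X$. The operators $T$ converge in norm on $\mathcal X$ to a Fredholm operator $T_*$. Hence $\tilde\phi$ converges along a further subsequence. We obtain a non-zero bounded solution $\phi_*=(-1)^xe_*+\tilde\phi_*$ of $T_*\phi_*=0$, where $T_*$ has symbol
$$p_*(t)=S(t,\pi)-c_*^{-1}\langle\cdot,\mathbf 1\rangle\mathbf 1.$$

By Cauchy–Schwarz, $|\langle\varphi,\mathbf 1\rangle|^2\le\hat{\mathcal C}_0(k)\langle S(k)\varphi,\varphi\rangle$. Lemma 6.3 therefore shows that $p_*(t)>0$ for $t\ne\pi$. Put $\phi_\varepsilon=e^{-\varepsilon x}\phi_*$. Since $T_*$ is self-adjoint and $T_*\phi_*=0$,
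$$\int\langle p_*\hat\phi_\varepsilon,\hat\phi_\varepsilon\rangle\,dt=-\frac12\sum_{x,y\ge0}(e^{-\varepsilon x}-e^{-\varepsilon y})^2\langle\check p_*(x-y)\phi_*(y),\phi_*(x)\rangle=O(\varepsilon).$$
As $\varepsilon\to0$, $\hat\phi_\varepsilon(t)$ converges for $t\ne\pi$ to the value of the meromorphic function $\hat\phi_*$. Fatou's lemma forces $\hat\phi_*=0$, a contradiction. ∎

**Theorem 6.5.** *For every radius $r<1/2$, there are $\gamma_0,\eta,c_0>0$ such that the following hold for $0<|\gamma|<\gamma_0$.*

(i) *For large $N$, at least $c_0|\Lambda_N|$ eigenvalues of $\mathcal C^\gamma_{\Lambda_N}$ satisfy $\operatorname{Re}\lambda>c_*-\eta$.*

(ii) *Let $K\subset\Omega$ be compact and $\varepsilon>0$. For large $N$, with the exception of at most $\varepsilon N^2$ of these eigenvalues, all associated eigenvectors satisfy $\|v\|_{\ell^2(NK)}\le\varepsilon\|v\|_2$.*

*Proof.* Take $\eta$ from Lemma 6.4. The Jacobian of $\hat{\mathcal C}_\gamma$ is not identically zero by the proof of that lemma. By Lemma 6.1, we may therefore apply Lemma A.1. It shows that a small neighbourhood of $\partial\mathcal H_\gamma$ contains at most $\varepsilon N^2$ eigenvalues for large $N$. Lemma 6.4 and Proposition 6.2 then give (ii).

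For (i), let $\mu_\gamma$ be any limit point of the normalised eigenvalue counting measures. It is supported in $\mathcal H_\gamma$, hence within $O(\gamma)$ of a bounded real interval. Its moments are $\int\hat{\mathcal C}_\gamma^j\,dk$. As $\gamma\to0$, the measures $\mu_\gamma$ therefore converge weakly to the distribution of $\hat{\mathcal C}_0$, whichever limit points are chosen. This distribution gives some mass $2c_0>0$ to the open half-plane $\operatorname{Re}\lambda>c_*-\eta$. After shrinking $\gamma_0$, every $\mu_\gamma$ gives that half-plane mass greater than $c_0$. ∎

## 7. Generic gauge fields in any dimension

We finally allow any dimension and any shape, at the price of varying an imaginary gauge field in the sense of Hatano and Nelson [10]. Let $h$ be a matrix-valued trigonometric polynomial on $\mathbb T^d$ without flat bands, meaning that $\det(h-\lambda)\not\equiv0$ for every $\lambda$. Put $h^\theta=h(\cdot+i\theta)$. By (2.1), the unit eigenvectors of $T_\Lambda(h^\theta)$ are
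$$\psi^\theta=e^{\theta\cdot x}\psi/\|e^{\theta\cdot x}\psi\|_2,$$
where $\psi$ is an eigenvector of $T_\Lambda(h)$.

**Theorem 7.1.** *There is a constant $C$, depending only on $h$, with the following property. Let $\Lambda\subset\mathbb Z^d$ have diameter at most $N$, with $N\ge2$. Let $\psi$ be an eigenvector of $T_\Lambda(h)$, and let $A\ge1$. For all $\theta\in[-1,1]^d$ outside a set of measure $C/A$, there is $\bar x\in\mathbb R^d$ such that*
$$\operatorname{dist}(\bar x,\mathbb Z^d\setminus\Lambda)\le C\sqrt{AN\log N},\qquad\sum_{|x-\bar x|_\infty\ge t}|\psi^\theta(x)|^2\le2d\,e^{-2t^2/(AN)}\quad(t>0).$$

*Proof.* The function $F(\theta)=\log\sum_xe^{2\theta\cdot x}|\psi(x)|^2$ is convex. Its half-gradient $\bar x=\nabla F/2$ is the mean position of $\psi^\theta$. Hence $\partial_j^2F\ge0$ has integral at most $2N$ on every line parallel to $e_j$. Apply the Hardy–Littlewood maximal inequality on these lines. Outside a set of measure $C/A$, we obtain
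$$F(\theta+se_j)-F(\theta)-s\,\partial_jF(\theta)\le ANs^2/2\qquad(s\in\mathbb R,\ 1\le j\le d).$$
The left side is $\log\sum_xe^{2s(x_j-\bar x_j)}|\psi^\theta(x)|^2$. Markov's inequality with $s=\pm2t/(AN)$ gives the tail bound.

The functions $\det(h^\theta-\lambda)$, for $\theta\in[-1,1]^d$ and $|\lambda|\le\|h\|_\infty$, form a compact family of non-zero trigonometric polynomials of bounded degree. Hence the set where $|\det(h^\theta-\lambda)|<\delta$ has measure at most $C\delta^a$, for some $a>0$. This follows by factorisation in one variable and by induction on the number of variables.

If $\phi$ is supported in $\Lambda$, then $\|\hat\phi\|_\infty^2\le(N+1)^d\|\phi\|_2^2$. Choosing $\delta$ as a suitable negative power of $N$, at least half of the mass of $\hat\phi$ lies outside that set. Cramer's rule gives
$$\|L(h^\theta-\lambda)\phi\|_2\ge cN^{-C}\|\phi\|_2.\tag{7.1}$$

Let $R$ be the range of $h$, and let $t+R+1$ be the $\ell^\infty$ distance from $\bar x$ to $\mathbb Z^d\setminus\Lambda$. We may assume that $t\ge C\sqrt{AN}$. Let $\phi$ be the restriction of $\psi^\theta$ to $|x-\bar x|_\infty<t$. Then $\|\phi\|_2\ge1/2$, and $L(h^\theta-\lambda)\phi$ is supported in $\Lambda$. The eigenvalue equation bounds its norm by $C\|\psi^\theta-\phi\|_2\le Ce^{-t^2/(AN)}$. Comparing with (7.1) gives $t\le C\sqrt{AN\log N}$. ∎

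Take $A=N^\alpha$ with $0<\alpha<1$, and fix any finite family of eigenvectors. By Fubini's theorem and Markov's inequality, for all $\theta$ outside a set of measure $O(N^{-\alpha/2})$, all but a fraction $N^{-\alpha/2}$ of them satisfy the theorem. Each of these is concentrated within distance $O(N^{(1+\alpha)/2}\sqrt{\log N})=o(N)$ of a single boundary point.

## 8. Concluding remarks

We have shown that positive spectral area forces exact eigenvectors out of the bulk of a planar sample with two generic parallel rational sides, at all energies outside a set of zero area. The effect is extensive in the reciprocal diamond model and in planar resonator arrays with long-range coupling.

Several questions remain. For a general fixed symbol, we have not proved that most eigenvalues avoid the exceptional set, and Remark 5.3 shows that some non-degeneracy is needed. We have not addressed the converse prediction of [16], concerning spectra of zero area. For resonators, Proposition 6.2 holds for every $\gamma$, but we have verified its hypothesis only for small $\gamma$ and in the upper part of the band. Finally, in lattices of dimension three or more, the envelope of a Bloch wave is holomorphic only along two-dimensional planes, which need not meet a blocking face. A version of Theorem 5.2 in that setting would need a further idea.

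## Appendix A. Eigenvalue counting for Toeplitz matrices

The convexity argument below is that of Berezin's inequality [4].

**Lemma A.1.** *Let $h$ be a continuous scalar symbol on $\mathbb T^2$, real-analytic outside a finite set, whose Jacobian is not identically zero. Let $\mathcal H$ be the convex hull of its range. Let $H_N$ be uniformly bounded matrices such that $H_N-T_{\Lambda_N}(h)$ has trace norm $o(N^2)$. Then every limit point $\mu$ of the normalised eigenvalue counting measures of $H_N$ is carried by the interior of $\mathcal H$, and*
$$\int\lambda^j\,d\mu=\int h^j\,dk\qquad(j\ge0).$$
*In particular, for each $\varepsilon>0$, some neighbourhood of $\partial\mathcal H$ contains at most $\varepsilon N^2$ eigenvalues for all large $N$.*

*Proof.* To compute $\lim|\Lambda_N|^{-1}\operatorname{tr}H_N^j$, replace $H_N$ by $T_{\Lambda_N}(h)$ and approximate $h$ uniformly by trigonometric polynomials. For such a polynomial, only $O(N)$ diagonal entries of the $j$th power are affected by the boundary. This gives the moments.

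Let $(u_i)$ be an orthonormal basis in which $H_N$ is triangular. Its eigenvalues are
$$\lambda_i=\langle H_Nu_i,u_i\rangle=\int h|\hat u_i|^2\,dk+e_i,\qquad\sum_i|e_i|=o(N^2).$$
Moreover, $\sum_i|\hat u_i(k)|^2=|\Lambda_N|$ for every $k$. Jensen's inequality therefore gives $\int\Phi\,d\mu\le\int\Phi(h)\,dk$ for every convex $\Phi:\mathbb C\to\mathbb R$.

Take $\Phi=M^j$, where $M$ is the Minkowski functional of $\mathcal H$ about an interior point, and let $j\to\infty$. Then $\mu\{M\ge1\}$ is at most the measure of $h^{-1}(\partial\mathcal H)$. Apart from finitely many points, this set consists of zeros of the Jacobian, so it is null. The last assertion follows by weak compactness. ∎

## References

[1] H. Ammari, S. Barandun, J. Cao, B. Davies, E. O. Hiltunen and P. Liu, *The non-Hermitian skin effect with three-dimensional long-range coupling*, arXiv:2311.10521.

[2] H. Ammari, S. Barandun, J. Cao, B. Davies and E. O. Hiltunen, *Mathematical foundations of the non-Hermitian skin effect*, Arch. Ration. Mech. Anal. 248 (2024); arXiv:2306.15587.

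[3] H. Ammari, B. Fitzpatrick, H. Kang, M. Ruiz, S. Yu and H. Zhang, *Mathematical and Computational Methods in Photonics and Phononics*, American Mathematical Society, 2018.

[4] F. A. Berezin, *Covariant and contravariant symbols of operators*, Math. USSR Izv. 6 (1972).

[5] E. Bierstone and P. D. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988).

[6] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed., Springer, 2006.

[7] Y. de Bruijn, B. Davies, S. Dupuy and E. O. Hiltunen, *Spectra and pseudospectra of non-Hermitian Toeplitz operators: Eigenvector decay transitions in banded and dense matrices*, arXiv:2512.03757.

[8] Y. de Bruijn and E. O. Hiltunen, *Mathematical foundation for the generalised Brillouin zone of m-banded Toeplitz operators*, arXiv:2602.09734.

[9] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001, Chapter 3.

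[10] N. Hatano and D. R. Nelson, *Localization transitions in non-Hermitian quantum mechanics*, Phys. Rev. Lett. 77 (1996).

[11] R. Kenyon, *Lectures on dimers*, arXiv:0910.3129.

[12] J. Sirker, *Bulk-boundary correspondence in topological two-dimensional non-Hermitian systems: Toeplitz operators and singular values*, arXiv:2602.13916.

[13] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982).

[14] H.-Y. Wang, F. Song and Z. Wang, *Amoeba formulation of non-Bloch band theory in arbitrary dimensions*, Phys. Rev. X 14 (2024).

[15] K. Zhang, C. Shu and K. Sun, *Algebraic non-Hermitian skin effect and generalized Fermi surface formula in arbitrary dimensions*, arXiv:2406.06682.

[16] K. Zhang, Z. Yang and C. Fang, *Universal non-Hermitian skin effect in two and higher dimensions*, Nat. Commun. 13 (2022); arXiv:2102.05059.

[17] K. Zhang, Z. Yang and K. Sun, *Edge theory of non-Hermitian skin modes in higher dimensions*, arXiv:2309.03950.
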